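\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\TX}{{}^{\Phi}TX}
\newcommand{\SX}{{}^{\Phi}S^*X}
\newcommand{\NY}{{}^{\Phi}N^*Y}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An explicit index formula for fibered cusp operators}
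\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact manifold whose boundary fibers over a closed manifold
$Y$. We express the index of every fully elliptic fibered cusp
pseudodifferential operator on $X$ as the sum of two absolutely convergent
integrals. The first integrand is the Atiyah--Singer form of the principal
symbol. The second is a Chern--Simons form of the normal operator times the
Todd form of $Y$. This solves the index problem of Mazzeo and Melrose. We also
extend to an arbitrary base the formula
$$\ind A=\int_X\AS(A)-\tfrac12\lim_{x\to0}\eta(\delta_x),$$
proved by Lauter and Moroianu for $Y=S^1$. Here $A$ is a first-order operator
which need not be of Dirac type along the fibers. We show that its index
density $\AS(A)$ is smooth up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact manifold of dimension $N$ with boundary $M$, and let
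$\varphi:M\to Y$ be a fiber bundle over a closed manifold of dimension $n$. Fix
a boundary defining function $x$ and a collar $M\times[0,x_0)$ on which $x$ is
the second coordinate. Put $r=1/x$. If $y$ and $z$ are local coordinates on the
base and the fiber, then $x^2\partial_x$, $x\partial_{y_j}$, $\partial_{z_k}$
form a local frame of a vector bundle $\TX$. Mazzeo and Melrose \cite{MM}
quantized its sections to the \emph{fibered cusp calculus} $\Psi^*_\Phi(X)$. An
operator $A$ in this calculus has a principal symbol $a$ on the cosphere bundle
$\SX$. It also has a \emph{normal operator} $\cN(A)$, which is a family of
pseudodifferential operators on the fibers of $\varphi$ with parameters in
$\NY\cong T^*Y\times\R$. The operator is Fredholm exactly when $a$ and $\cN(A)$
are invertible, and it is then called \emph{fully elliptic}. Problem~1 of
\cite{MM} asks for an explicit formula for its index in terms of $a$ and
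$\cN(A)$.

Lauter and Moroianu \cite{LM1} wrote the index as a sum of two regularized
traces. These involve lower order terms of the full symbol and higher Taylor
coefficients of $A$ at $x=0$. In \cite{LM2} they evaluated the boundary term
when $Y=S^1$ and $A$ is a first-order differential operator of a special form.
We first solve the problem for all fully elliptic operators and all bases. We
then extend the theorem of \cite{LM2} to all bases.

Let $A$ act from sections of $E^+$ to sections of $E^-$. We choose
\begin{itemize}
\item connections $\nabla^\pm$ on $E^\pm$, constant in $x$ near the boundary;
\item a Riemannian metric $g^Y$ on $Y$;
\item a smooth map $v=(v_1,\dots,v_k):M\to\R^k$ which immerses each fiber.
\end{itemize}
Let $W_j$ be the gradient of $v_j$ along the fibers, for the metric induced by
$v$. Then $\sum W_j\otimes dv_j$ projects $TM$ onto the vertical bundle
$T(M/Y)$, and its kernel is a horizontal distribution. Orthogonal projection in
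$\R^k$ gives a connection on $T(M/Y)$. Near the boundary
$\TX\cong\R\oplus\varphi^*TY\oplus T(M/Y)$. We give $\TX$ any connection which
is there the direct sum of the trivial connection, the Levi-Civita connection
and the one just described. For a connection with curvature $\Omega$ put
$\td=\det\frac{\Omega}{1-e^{-\Omega}}$. This defines forms $\td(X)$ and
$\td(Y)$.

Given connections $D^\pm$, an invertible map $u$ between the two bundles, and a
central element $\omega$ of degree two, set
\begin{equation}\label{cs}
\begin{gathered}
\theta=u^{-1}D^-u-D^+,\qquad F_t=(D^++t\theta)^2-\omega,\\
\cs(u)=\int_0^1\!\!\int_0^1e^{sF_t}\,\theta\,e^{(1-s)F_t}\,ds\,dt.
\end{gathered}
\end{equation}
For the principal symbol we take $D^\pm=\nabla^\pm$ and $\omega=0$. Then
$\tr\cs(a)$ is the usual Chern--Simons form on $\SX$.

For the normal operator, let $\cH^\pm\to Y$ be the bundles with fibers
$C^\infty(\varphi^{-1}(y),E^\pm)$. Covariant differentiation along horizontal
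lifts is a connection $\nabla^{\cH^\pm}$, which we pull back to $\NY$.
Introduce odd variables $\psi_1,\bar\psi_1,\dots,\psi_k,\bar\psi_k$ which
anticommute with each other and with one-forms. We define $\cs(\cN(A))$ by
\eqref{cs} with
\begin{equation}\label{Dv}
D^\pm=\nabla^{\cH^\pm}+\sum_j\big(\psi_j\nabla^\pm_{W_j}+\bar\psi_jv_j\big),
\qquad\omega=\sum_j\psi_j\bar\psi_j .
\end{equation}
All the exponentials are finite sums. The Berezin integral $\Ber$ extracts the
coefficient of $\prod_j\bar\psi_j\psi_j$, so that $\Ber e^{-\omega}=1$.

Cotangent bundles are oriented by the powers of the symplectic form
$\varpi=\sum d\zeta_j\wedge dw_j$, where $w$ is the position and $\zeta$ the
covector. Let $C=Y\times(0,\infty)_r$. We identify $\NY$ with
$\{r=1\}\subset T^*C$. We orient $\SX$ and $\NY$ as the boundaries of
$\{|\zeta|\le1\}$ and $\{r\le1\}$, with the outward normal first.

\begin{theorem}\label{main}
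Let $A\in\Psi^0_\Phi(X;E^+,E^-)$ be fully elliptic, with principal symbol $a$.
Then
\begin{multline*}
\ind A=\Big(\frac{i}{2\pi}\Big)^{N}\int_{\SX}\td(X)\wedge\tr\cs(a)\\
+\Big(\frac{i}{2\pi}\Big)^{n+1}\int_{\NY}
\Tr\big[\td(Y)\wedge\Ber\cs(\cN(A))\big]_{2n+1}.
\end{multline*}
The component of top degree $[\,\cdot\,]_{2n+1}$ is a parameter-dependent family
of operators of order $-N-1$ on the fibers of $\varphi$. Hence $\Tr$ is the
ordinary trace, and the second integral converges absolutely.
\end{theorem}

The order of $A$ is no restriction. If it is $m_0$, apply the theorem to $AL$,
where $L$ is formally self-adjoint and fully elliptic of order $-m_0$. Such an
$L$ has index zero. One may take its symbol to be $|\zeta|^{-m_0}$ and its
normal operator to be $(1+|\tau|^2+\Delta)^{-m_0/2}$, where $\tau\in\NY$ and
$\Delta$ is a Laplacian on the fibers. So Theorem~\ref{main} covers every
Fredholm operator in the calculus. It also shows that the boundary term depends
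on $v$ only through the horizontal distribution and the connection on $T(M/Y)$.

For the second result, let the metric near the boundary be
$$g=\frac{dx^2}{x^4}+\frac{g^Y}{x^2}+g^{M/Y},$$
for some horizontal distribution and family of fiber metrics $g^{M/Y}$. Let
$E^\pm$ be Hermitian. Suppose that $E^+|_M$ carries a skew-adjoint Clifford
action $c$ of $\varphi^*T^*Y$ and a unitary connection $\nabla$ for which $c$
is parallel. For $e\in TY$ with horizontal lift $e^H$ put
$\tilde\nabla_e=\nabla_{e^H}+\frac14\tr(L_{e^H}g^{M/Y})$. This is a unitary
connection on $\cH^+$. With $e_i$ a local orthonormal frame of $TY$, define
\begin{equation}\label{delta}
\delta_x=D+x\sum_ic(e^i)\tilde\nabla_{e_i}
+x^2\sum_{i<j}c(e^i)c(e^j)\kappa(e_i,e_j).
\end{equation}
Here $D$ is any family of invertible, self-adjoint, elliptic first-order
differential operators on the fibers, and $\kappa$ is a horizontal two-form
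with values in the endomorphisms of $E^+|_M$. We assume that $D$ and the values
of $\kappa$ anticommute with $c$, and that the last sum is self-adjoint. Write
$\AS(A)$ for the local index density, that is, the constant term in the local
small-time expansion of $\tr e^{-tA^*A}-\tr e^{-tAA^*}$ on the diagonal.

\begin{theorem}\label{second}
Let $A$ be a first-order elliptic differential operator from $E^+$ to $E^-$
which near the boundary equals
$$A=\Sigma\Big(x^2\partial_x-\frac n2x+\delta_x\Big),$$
where $\Sigma:E^+|_M\to E^-|_M$ is an isometry. Then $A$ is fully elliptic,
$\AS(A)$ is a smooth density on $X$ up to the boundary, the limit below exists,
and
$$\ind A=\int_X\AS(A)-\frac12\lim_{x\to0}\eta(\delta_x).$$
\end{theorem}

The case $Y=S^1$, $\kappa=0$ of this formula is \cite[Theorem~2]{LM2}. Its
extension to higher-dimensional bases was predicted there, following Nye and
Singer \cite{NS}. The smoothness of $\AS(A)$ answers the question at the end of
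\cite{LM2}.

The anticommutation hypothesis cannot be dropped. On $M=Y=\R/2\pi\Z$ take
$$\delta_x=\begin{pmatrix}b-ix\partial_y&1\\1&b+ix\partial_y\end{pmatrix},
\qquad0<b<1.$$
The corresponding normal operator is invertible. The eigenvalues are
$b\pm\lambda_j$ with $\lambda_j=(1+x^2j^2)^{1/2}$, $j\in\Z$, so
$\eta(\delta_x)=\lim_{s\to0}\big(-2bs\sum\lambda_j^{-s-1}\big)=-4b/x$ has no
limit. Theorem~\ref{main} applies to operators with such ends as well.

For twisted Dirac operators, where $\kappa$ comes from the curvature of the
horizontal distribution, the formula of Theorem~\ref{second} is due to
Leichtnam, Mazzeo and Piazza \cite{LMP}. It also follows from Moroianu's
comparison \cite{Mo} with Vaillant's index theorem \cite{Va}. In that case the
limit is an integral of the Bismut--Cheeger eta form \cite{BC}. For general
operators, Melrose and Rochon \cite{MR} proved an index theorem in $K$-theory.
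Explicit formulas were known for the two extreme fibrations. When the fibers
are points we may take $k=0$, and Theorem~\ref{main} becomes the scattering
formula of Albin and Melrose \cite{AM}. When $Y$ is a point, there is the
regularized trace formula of Melrose and Nistor \cite{MN}, and the
cohomological formula on an auxiliary space of Carrillo Rouse, Lescure and
Monthubert \cite{CLM}. For surfaces with cylindrical or periodic ends,
\cite{FST,SZ} give formulas containing the Atiyah--Singer form, a regularized
eta invariant and a subprincipal correction.

Our proof of Theorem~\ref{main} starts from the method used on $\R^N$ by
Fedosov \cite{Fe} and by Elliott, Natsume and Nest \cite{ENN}, in which
commutators with positions and momenta serve as an exterior derivative. We
carry it to $X$ by an immersion in Euclidean space. The Todd form then comes
from a filtration in the spirit of Getzler \cite{Ge}; Perrot \cite{Pe} has a
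different algebraic derivation on closed manifolds. Higher cocycles were used
to obtain convergent formulas for operator-valued symbols by Rozenblum
\cite{Ro}. The auxiliary regularization in our proof is that of
\cite{MN,LM1}. The proof of Theorem~\ref{second} combines a deformation to a
cylindrical end, as in \cite{LMP}, with the adiabatic rescaling of \cite{BC}.

Section~\ref{calc} collects what we need from the calculus.
Section~\ref{alg} contains the main algebraic computation.
Theorem~\ref{main} is proved in Section~\ref{index}, and Theorem~\ref{second}
in Section~\ref{first}.

\section{Review of the fibered cusp calculus}\label{calc}

The facts recalled here are from \cite{MM}; see also \cite{LM1} and
\cite[Sections 3 and 4]{LM2}. Operators act on $E=E^+\oplus E^-$. Commutators
are graded by the parity of forms and odd variables.

\subsection{Parametrices}
For $T\in\Psi^\ell_\Phi$, the difference $x^{-z}Tx^z-T$ is an entire function
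of $z$ with values in $x\Psi_\Phi^{\ell-1}$. The space
$\cJ=x^\infty\Psi_\Phi^{-\infty}$ is an ideal. A fully elliptic operator $A$ of
order $0$ has a parametrix modulo $\cJ$, and the orthogonal projections $S^+$,
$S^-$ onto $\ker A$, $\ker A^*$ lie in $\cJ$. Since $\cJ T\cJ\subset\cJ$ for
every bounded operator $T$, the generalized inverse $G$ of $A$ lies in
$\Psi^0_\Phi$. It satisfies
\begin{equation}\label{G}
GA=1-S^+,\qquad AG=1-S^-,\qquad GS^-=0,\qquad S^-A=0 .
\end{equation}

\subsection{Two filtrations}
We shall do one computation in two settings. Each consists of a filtered
algebra $\cA=\bigcup_{\ell\in\Z}\cA^\ell$, a manifold $Z$ of dimension $m$
carrying a bundle with connection $\nabla$, and a number $\mu\in\{0,1\}$. Each
has a multiplicative symbol map $\sigma$, injective on $\cA^\ell/\cA^{\ell-1}$,
whose values are functions on $T^*Z$.

\emph{The interior case.} Here $\cA^\ell=\bigcup_jx^{-j}\Psi^\ell_\Phi$,
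$Z=X\setminus M$, the bundle is $E$, and $\mu=1$. The map $\sigma$ is the
principal symbol, defined off the zero section. We call the functions in
$x^{-1}C^\infty(X)$ and the sections of $\TX$ \emph{admissible}.

\emph{The boundary case.} Here
$\cA^\ell=x^{-\ell}\Psi^\Z_\Phi/x^\infty\Psi^\Z_\Phi$, $Z=C$, the bundle is
$\cH=\cH^+\oplus\cH^-$, and $\mu=0$. Writing covectors as $\xi\,dr+r\eta$
identifies $T^*C$ with $\NY\times(0,\infty)$, and
$\sigma(T)=r^\ell\cN(x^\ell T)$. The admissible functions and vector fields on
$C$ are those homogeneous in $r$ of degree $1$ and $-1$ respectively. They act
near the boundary of $X$, and so define elements of $\cA$. We also allow $\cA$
to be tensored with an auxiliary exterior algebra of filtration degree zero.

In both cases an admissible function $f$ lies in $\cA^{1-\mu}$, and
$\nabla_V\in\cA^\mu$ for an admissible vector field $V$. Their symbols $f$ and
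$i\zeta(V)$ are scalar. Let
$H_g=\partial_\zeta g\cdot\partial_w-\partial_wg\cdot\partial_\zeta$ be the
Hamiltonian vector field of a function $g$ on $T^*Z$.

\begin{lemma}\label{comm}
If $T\in\cA^\ell$, then $[f,T]\in\cA^{\ell-\mu}$ and
$[\nabla_V,T]\in\cA^{\ell+\mu-1}$, with
$$\sigma([f,T])=-i\nabla_{H_f}\sigma(T),\qquad
\sigma([\nabla_V,T])=\nabla_{H_{\zeta(V)}}\sigma(T).$$
\end{lemma}

\begin{proof}
The interior case is the usual symbol calculus. In the boundary case,
trivialize $\varphi$ and $E$ over a chart of $Y$ and use the coordinates
$w=(r,ry)$. By the definition of the calculus, $T$ has kernel $k(w,w-w')\,dw'$
with values in kernels on the fiber. Here $k$ decreases rapidly in its second
argument, and as $r\to\infty$ it has an expansion in terms homogeneous of
degrees $\ell,\ell-1,\dots$ in its first argument. The symbol $\sigma(T)$ is the
Fourier transform of the leading term in the second argument.

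For a homogeneous function $g(w)$, the kernel of $[g,T]$ is $(g(w)-g(w'))k$.
Its leading term is $dg_w(w-w')k$, with Fourier transform
$i\,dg\cdot\partial_\zeta\sigma(T)$. This gives the first formula. The
commutator $[\partial_{w_j},T]$ differentiates $k$ in its first argument.
Finally $\nabla_V=\sum g_j\partial_{w_j}+b$, where the $g_j$ are homogeneous of
degree $0$ and $b$ is a differential operator on the fiber, homogeneous of
degree $-1$. The Leibniz rule gives the symbol
$H_{\zeta(V)}\sigma(T)+[b,\sigma(T)]$.
\end{proof}

\subsection{Traces}
Operators in $x^z\Psi_\Phi^\ell$ are of trace class when $\re z>n+1$ and
$\re\ell<-N$. The trace of $[S,T]$ vanishes when the orders of $S$ and $T$ add
up to this range. Fourier inversion of the kernel on the diagonal, together
with $\lambda\int_1^\infty s^{-\lambda-1}ds=1$, gives two residue formulas.

First, let $T(\lambda)\in x^z\Psi_\Phi^{-N-\lambda}$ be a holomorphic family,
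with $\re z>n+1$. Write the interior symbol as
$\sigma(T(0))\,\varpi^N/N!=d\log|\zeta|\wedge\Xi$, with $\Xi$ pulled back from
the cosphere bundle. Then
\begin{equation}\label{res1}
\lim_{\lambda\to0+}\lambda\Tr T(\lambda)=(2\pi)^{-N}\int_{\SX}\tr\Xi .
\end{equation}
Second, let $T(z)\in x^{n+1}\Psi_\Phi^{-N-1}$ be holomorphic in $z$. Write the
boundary symbol as $\sigma(T(0))\,\varpi^{n+1}/(n+1)!=d\log r\wedge\Xi$, with
$\Xi$ pulled back from $\NY$. Then $\Tr\Xi$ is absolutely integrable and
\begin{equation}\label{res2}
\lim_{z\to0+}z\Tr\big(x^zT(z)\big)=(2\pi)^{-n-1}\int_{\NY}\Tr\Xi .
\end{equation}

\section{Framed immersions and the Todd form}\label{alg}

In this section we work in either of the two cases. A \emph{framed immersion}
is a family of admissible functions $f_1,\dots,f_K$ and admissible vector
fields $V_1,\dots,V_K$ such that
$$\sum_jV_j\otimes df_j=\mathrm{id}_{TZ}.$$
The matrix $p_{ij}=V_jf_i$ is then a projection of rank $m$, whose image is
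identified with $TZ$ by $df$. Put $q=1-p$, a projection of rank $\nu=K-m$.
Regarding $f$ as a column, we have
\begin{equation}\label{q}
q\,(Uf)=0\quad\text{for every vector field }U,\qquad\sum_kq_{kj}V_k=0 .
\end{equation}
Let $\td(p)$ be the Todd form of the connection $p\circ d$.

Let $\Lambda$ be the exterior algebra on $\psi_j,\bar\psi_j$, $1\le j\le K$,
with $\omega$ and $\Ber$ defined as in the Introduction. Put
$\nabla_j=\nabla_{V_j}$ and
$$\Theta=\sum_j(\psi_j\nabla_j+\bar\psi_jf_j),\qquad Q=\sum_j\psi_jV_j .$$
Filter $\cB=\Lambda\otimes\cA$ by giving $\psi_j$ degree $1-\mu$ and
$\bar\psi_j$ degree $\mu$. Then
\begin{equation}\label{ber}
\Ber\cB^\ell\subset\cA^{\ell-K}.
\end{equation}
Call $b\in\cB^\ell$ \emph{almost central} if
$[b,\cB^j]\subset\cB^{\ell+j-1}$ for all $j$. Elements whose coefficients have
scalar symbols are almost central; $\Theta\in\cB^1$ is an example.

\subsection{The curvature of $\Theta$}
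Define
\begin{gather*}
\alpha=q\psi=\psi-Qf,\qquad
\beta_j=\sum_iq_{ij}\bar\psi_i+\sum_k(Qp_{kj})\nabla_k,\\
\rho=-\sum_j\alpha_j\beta_j,\qquad\Omega=q\,(Qp)(Qp),\qquad
F=\frac12\sum_{i,j}\psi_i\psi_j\nabla^2(V_i,V_j).
\end{gather*}
We have $p_{ij}\in\cA^0$, $V_kp_{ij}\in\cA^{\mu-1}$ and
$\nabla^2(V_i,V_j)\in\cA^{2\mu-2}$. Hence $Qp_{ij}$, $\Omega_{ij}$ and $F$ lie
in $\cB^0$. The elements $\alpha_j\in\cB^{1-\mu}$ and $\beta_j\in\cB^\mu$ are
almost central. The matrix $\Omega$ satisfies $q\Omega=\Omega q=\Omega$.

\begin{lemma}\label{curv}
We have $\Theta^2-\omega=\rho+F$ and $\beta_j=\sum_lq_{lj}\beta_l$. Moreover
$$[\beta_j,\alpha_l]=\Omega_{lj}+\sum_{i,k}(Qp_{kj})(V_kq_{li})\alpha_i .$$
\end{lemma}

\begin{proof}
The square $Q^2$ is a vector field with coefficients in $\Lambda$, so
$Q^2=\sum(Q^2f_k)V_k$. Now $Q^2f=-Q\alpha=-Q(q\alpha)=(Qp)\alpha-qQ\alpha$. By
\eqref{q} the last term does not contribute to the sum. Therefore
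$$\Big(\sum\psi_j\nabla_j\Big)^2=\sum_{j,k}(Qp_{kj})\alpha_j\nabla_k+F .$$
The mixed term of $\Theta^2$ is
$\sum(Qf_i)\bar\psi_i=\omega-\sum\alpha_i\bar\psi_i$. Since $q\alpha=\alpha$,
this proves the first identity. The second follows from $(Qp)q=p\,(Qp)$ and
$\sum_kp_{kl}\nabla_k=\nabla_l$.

For the third, $[\beta_j,\alpha_l]=\sum_k(Qp_{kj})V_k\alpha_l$, and
$V_k\alpha=(V_kq)\alpha-qV_kQf$. As $[V_k,Q]$ is a vector field, \eqref{q} shows
that $qV_kQf=qQV_kf$, which is the $k$th column of $q\,(Qp)$. Exchanging the two
odd factors gives the term $\Omega_{lj}$.
\end{proof}

\subsection{The exponential of the curvature}
Although $\rho$ has filtration degree one, its exponential has degree only
$\nu$. This is the source of all cancellations in the index formula.

\begin{lemma}\label{key}
Let $b,b'\in\cB^0$, with $b$ even and of positive degree in the odd variables.
For $0\le s\le1$,
$$e^{s(\rho+b)}\,b'\,e^{(1-s)(\rho+b)}\equiv
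\frac{\rho^\nu}{\nu!}\,\det\Big(\frac{1-e^{-\Omega}}{\Omega}\Big)\,
e^{sb}\,b'\,e^{(1-s)b}\pmod{\cB^{\nu-1}}.$$
In particular the left side lies in $\cB^\nu$.
\end{lemma}

\begin{proof}
We use a finer filtration. A \emph{word} is a product whose factors are marked
letters $\alpha_j$, $\beta_j$ and unmarked elements of $\cB$. Give $\alpha_j$
weight $\frac13-\mu$, give $\beta_j$ weight $\mu-\frac13$, and give an unmarked
factor in $\cB^\ell$ weight $\ell$. The weight of a word is the sum of the
weights of its factors. Let $\cG^w$ be the span of the words of weight at most
$w$. Thus $\rho\in\cG^0$. For $u\in\cB^\ell$,
$$[\alpha_j,u]\in\cB^{\ell-\mu},\quad[\beta_j,u]\in\cB^{\ell+\mu-1},\quad
[\beta_j,\beta_l]\in\cB^{2\mu-1},\quad[\alpha_j,\alpha_l]=0 .$$
Each of these has smaller weight than the corresponding product. By
Lemma~\ref{curv}, the remaining commutator $[\beta_j,\alpha_l]$ lies in $\cB^0$
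and is congruent to $\Omega_{lj}$ modulo $\cG^{-2/3}$.

We claim that $\cG^w$ is spanned by words of weight at most $w$ with at most
$\nu$ marked letters of each kind. Argue by induction on the number of marked
letters. Moving a marked letter past an adjacent factor changes a word by words
with fewer marked letters and no larger weight. So we may collect the letters
of each kind. A product of $\nu+1$ letters $\alpha_j$ is zero, because
$\alpha=q\psi$ and $q$ has rank $\nu$. In a product of $\nu+1$ letters $\beta_j$,
substitute $\beta_j=\sum q_{lj}\beta_l$, move the factors $q_{lj}$ to the left,
and antisymmetrize the letters. Modulo words with fewer marked letters, the
coefficients become minors of $q$ of size $\nu+1$, which vanish. This proves
the claim.

A word of weight $w$ with $i$ letters $\alpha$ and $j$ letters $\beta$ lies in
$\cB^{w+2i/3+j/3}$, and this exponent is an integer. The claim therefore gives
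\begin{equation}\label{GB}
\cG^0\subset\cB^\nu,\qquad\cG^{-1/3}\subset\cB^{\nu-1}.
\end{equation}

Now compute in the graded algebra associated with $\cG$. There the marked
letters supercommute with unmarked elements, letters of the same kind
anticommute, and $[\beta_j,\alpha_l]=\Omega_{lj}$. So $\rho$ commutes with $b$
and $b'$, and the left side of the lemma equals $e^\rho e^{sb}b'e^{(1-s)b}$. Also
$[\rho,\alpha]=-\Omega\alpha$. Put $\gamma(t)=\int_0^te^{-t'\Omega}dt'\,\alpha$
and
$$E(t)=\sum_{l\ge0}\frac{(-1)^l}{l!}\sum_{j_1,\dots,j_l}
\gamma_{j_l}\cdots\gamma_{j_1}\beta_{j_1}\cdots\beta_{j_l}.$$
In $\rho E(t)$, move $\rho$ to the right of the factors $\gamma$. The
commutators replace one $\gamma$ at a time by $-\Omega\gamma$. The remaining
term is the next summand with one $\gamma$ at a time replaced by $\alpha$.
Since $\dot\gamma=\alpha-\Omega\gamma$, we get $\rho E=\dot E$. Thus
$e^\rho\equiv E(1)$ modulo $\cG^{-1/3}$.

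The summands of $E(1)$ with $l>\nu$ vanish, and those with $l<\nu$ lie in
$\cB^{\nu-1}$. For $l=\nu$, the product of the $\gamma$'s is a top exterior
power on the image of $q$. It equals $\det\frac{1-e^{-\Omega}}{\Omega}$ times
the corresponding product of $\alpha$'s. Modulo $\cB^{\nu-1}$, this summand is
therefore the determinant times $\rho^\nu/\nu!$. Now apply \eqref{GB}.
\end{proof}

\subsection{The classical limit}
Put $\zeta_j=\zeta(V_j)$. The tautological form on $T^*Z$ is
$\sum\zeta_jdf_j$, so $\varpi=\sum d\zeta_j\wedge df_j$. For $b\in\cB^0$, define
a differential form $\cl(b)$ on $T^*Z$ by taking the symbols of the
coefficients of $b$ and substituting
\begin{equation}\label{subst}
\psi_j\mapsto df_j,\qquad\bar\psi_j\mapsto-i\,d\zeta_j .
\end{equation}
The map $\cl$ is multiplicative and vanishes on $\cB^{-1}$. The formula for
$\varpi$ implies
$\sum(df_j\otimes H_{\zeta_j}-d\zeta_j\otimes H_{f_j})=\mathrm{id}$. With
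Lemma~\ref{comm} this gives
\begin{equation}\label{cl}
\cl([\Theta,b])=\nabla\cl(b),\qquad\cl(F)=\nabla^2,\qquad
\cl(\Omega)=q\,dp\,dp .
\end{equation}

\begin{proposition}\label{limit}
Let $b,b',s$ be as in Lemma~\ref{key}, and let $b''\in\cB^0$. Then
$T=\Ber\big(b''e^{s(\rho+b)}b'e^{(1-s)(\rho+b)}\big)$ lies in $\cA^{-m}$, and
$$\sigma(T)\,\frac{\varpi^m}{m!}
=i^m\Big[\td(p)\wedge\cl\big(b''e^{sb}b'e^{(1-s)b}\big)\Big]_{2m}.$$
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{key} and \eqref{ber}. For $j\ge1$
we have $\tr(dp)^{2j}=0$, hence $\tr(q\,dp\,dp)^j=-\tr(p\,dp\,dp)^j$. Since
$p\,dp\,dp$ is the curvature of $p\circ d$, the image under $\cl$ of the
determinant in Lemma~\ref{key} is $\td(p)$. As $\rho$ is almost central, it
remains to show that for $u\in\cB^0$,
\begin{equation}\label{lin}
\sigma\Big(\Ber\frac{\rho^\nu}{\nu!}u\Big)\frac{\varpi^m}{m!}
=i^m[\cl(u)]_{2m}.
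\end{equation}

This is linear algebra at a point of $T^*Z$. A constant linear change of $f$
and $\psi$, with the dual change of $V$ and $\bar\psi$, preserves $\Theta$ and
$\omega$. So we may assume that $p$ is, at that point, the projection on the
first $m$ coordinates. Then $\alpha_j=0$ for $j\le m$. For $j>m$ we have
$\alpha_j=\psi_j$, while the symbol of $\beta_j$ is $\bar\psi_j$ plus a
combination of $\psi_1,\dots,\psi_m$. The symbol of $\rho^\nu/\nu!$ is
$\prod_{j>m}\beta_j\alpha_j$.

The substitution \eqref{subst} sends $\alpha$ to $q\,df=0$. It sends $\beta_j$ to
$-i\,d(\sum_k\zeta_kq_{kj})$, which is zero by \eqref{q}. It maps $\Lambda$ onto
the forms at the point, so by counting dimensions its kernel is the ideal
generated by $\alpha_j,\beta_j$, $j>m$. Hence both sides of \eqref{lin} depend
only on $[\cl(u)]_{2m}$. It suffices to test the element
$\prod_{j\le m}\bar\psi_j\psi_j$. Its image is $(-i)^m\varpi^m/m!$, and both
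sides equal $\varpi^m/m!$.
\end{proof}

\section{The index formula}\label{index}

\subsection{A framed immersion of $X$}
By Nash's theorem \cite{Na} there is an isometric embedding
$(\iota_1,\dots,\iota_l)$ of $Y$ in Euclidean space. On $C$ put
$$f_0=r,\quad f_j=r\iota_j,\qquad V_j=r^{-1}\operatorname{grad}\iota_j,\quad
V_0=\partial_r-\sum_{j\ge1}\iota_jV_j .$$
This is a framed immersion in the boundary case. Its matrix $p_C$ is block
triangular. The diagonal blocks are $1$ and the orthogonal projection onto
$TY$, so $\td(p_C)=\td(Y)$.

Lift the $V_j$ horizontally to the collar and adjoin the pairs $(v_j,W_j)$. The
two sums $\sum V_j\otimes df_j$ and $\sum W_j\otimes dv_j$ are the horizontal and
vertical projections, so we get a framed immersion of the collar. To extend it,
take a cutoff $\chi$ equal to $1$ near the boundary. Multiply the vector fields
by $\chi$, and the functions by a cutoff equal to $1$ near the support of
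$\chi$. Then adjoin pairs $(g_j,(1-\chi)U_j)$. Here $g$ is a map to Euclidean
space which vanishes near the boundary and is an immersion near the support of
$1-\chi$, and $U_j$ is the gradient of $g_j$ for the induced metric. The result
is a framed immersion in the interior case. From now on $p$, $\Theta$,
$\omega$ and $\Ber$ refer to it. The matrix $p$ is smooth up to the boundary,
and its image is $\TX$.

\begin{lemma}\label{todd}
$\int_{\SX}\td(p)\wedge\tr\cs(a)=\int_{\SX}\td(X)\wedge\tr\cs(a)$.
\end{lemma}

\begin{proof}
Near the boundary $W_jf_i=0$, so $p$ is block triangular. Hence $p\circ d$
preserves the flag $T(M/Y)\subset\varphi^*TY\oplus T(M/Y)\subset\TX$. On the
successive quotients it induces the same connections as the one defining
$\td(X)$. The standard transgression form $\Xi$, with $d\Xi=\td(p)-\td(X)$,
therefore vanishes near the boundary. By Stokes' theorem the two integrals
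differ, up to sign, by the integral of
$\Xi\wedge(\tr e^{(\nabla^-)^2}-\tr e^{(\nabla^+)^2})$. This form is pulled back
from $X$, so it has no component of degree $2N-1$ if $N>1$. If $N=1$, both Todd
forms equal $1$.
\end{proof}

\subsection{The index as a trace}
Let $\Theta^\pm$ be the restriction of $\Theta$ to $E^\pm$. With $G$ as in
\eqref{G}, put
\begin{gather*}
\theta=G\Theta^-A-\Theta^+=G[\Theta,A]-S^+\Theta^+,\qquad
\Theta_t=\Theta^++t\theta,\\
R_t=\Theta_t^2-\omega,\qquad
\Gamma_t=\int_0^1e^{sR_t}\theta\,e^{(1-s)R_t}\,ds .
\end{gather*}
Since $\dot R_t=[\Theta_t,\theta]$ and $[\Theta_t,R_t]=0$, we have
\begin{equation}\label{trans}
\frac{d}{dt}e^{R_t}=[\Theta_t,\Gamma_t].
\end{equation}

\begin{lemma}\label{trace}
The operator $I=\int_0^1\Ber[\Theta_t,\Gamma_t]\,dt$ lies in $\cJ$, and
$\Tr I=\ind A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{curv} and Proposition~\ref{limit}, the differential operators
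$\Ber e^{(\Theta^\pm)^2-\omega}$ have order at most $-N$. So they vanish, and
\eqref{trans} gives $I=\Ber e^{R_1}$.

Let $\Pi=1-S^-$, $\hat\Theta=\Pi\Theta^-\Pi$ and
$\hat I=\Ber e^{\hat\Theta^2-\omega}$. The difference $\hat\Theta-\Theta^-$ has
coefficients in $\cJ$. Apply \eqref{trans} to the segment from $\Theta^-$ to
$\hat\Theta$. It expresses $\hat I$ as a sum of commutators with one factor in
$\cJ$. So $\hat I\in\cJ$ and $\Tr\hat I=0$.

By \eqref{G}, $\Theta_1^j=G\hat\Theta^jA$ for $j\ge1$, while $1=S^++GA$. Hence
$I=S^++G\hat IA$, which lies in $\cJ$. Since $\hat\Theta S^-=0$, we have
$\hat IS^-=S^-$. Thus
$\Tr I=\Tr S^++\Tr(\hat I\Pi)=\Tr S^+-\Tr S^-$.
\end{proof}

Choose a holomorphic family $L(\lambda)\in\Psi_\Phi^{-\lambda}$ with $L(0)=1$ and
scalar principal symbol $|\zeta|^{-\lambda}$. Write
$[x^z,\Theta_t]=zx^z\Upsilon_t(z)$, where
\begin{equation}\label{ups}
\Upsilon_t(z)=Q\log r+\frac tz(\theta-x^{-z}\theta x^z)
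\end{equation}
is entire in $z$. Put $T(z)=\int_0^1\Ber(\Upsilon_t(z)\Gamma_t)\,dt$. For large
$\re\lambda$ and $\re z$, the trace of $\Ber[\Theta_t,L(\lambda)x^z\Gamma_t]$
vanishes. Therefore
\begin{multline}\label{split}
\Tr\big(L(\lambda)x^zI\big)
=\int_0^1\Tr\Ber\big([L(\lambda),\Theta_t]\,x^z\Gamma_t\big)\,dt\\
+z\Tr\big(L(\lambda)x^zT(z)\big).
\end{multline}
We shall let $\lambda\to0$ and then $z\to0$.

\subsection{The interior term}
Work in the interior case, with $\re z$ large. Then $\theta\in\cB^0$ and
$\cl(\theta)=a^{-1}\nabla a$. By Lemma~\ref{curv}, $R_t=\rho+b_t$ with
$b_t=F+t[\Theta,\theta]+t^2\theta^2\in\cB^0$. By \eqref{cl}, $\cl(b_t)$ is the
curvature $F_t$ in the definition of $\cs(a)$. Lemma~\ref{key} gives
$\Gamma_t\in\cB^\nu$.

The family $\lambda^{-1}[L(\lambda),\Theta_t]$ is holomorphic. Its coefficients
of $\psi_j$ have order $-\lambda$, and its coefficients of $\bar\psi_j$ have
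order $-\lambda-1$. Its value at $\lambda=0$ lies in $\cB^0$ and has classical
limit $d\log|\zeta|$, because
$-d|\zeta|^{-\lambda}=\lambda|\zeta|^{-\lambda}d\log|\zeta|$. So the first term
on the right of \eqref{split} is $\lambda$ times the trace of a holomorphic
family of order $-N-\lambda$. Proposition~\ref{limit} computes its principal
symbol at $\lambda=0$; the factor $x^z$ only multiplies this symbol. By
\eqref{res1}, the term tends to
$(\frac i{2\pi})^N\int_{\SX}x^z\td(p)\wedge\tr\cs(a)$.

Next, the second summand in \eqref{ups} lies in $\cB^{-1}$. So
$\Upsilon_t(z)\in\cB^0$, with classical limit $d\log r$. By
Proposition~\ref{limit}, $T(z)$ has order $-N$, and its principal symbol is
proportional to $[d\log r\wedge\td(p)\wedge\cs(a)]_{2N}$. This form is pulled
back from the cosphere bundle, which has dimension $2N-1$. It therefore
vanishes, and
\begin{equation}\label{order}
T(z)\ \text{has order }-N-1 .
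\end{equation}
We may now let $\lambda\to0$ in \eqref{split}. For large $\re z$ we obtain
\begin{equation}\label{z}
\Tr(x^zI)=\Big(\frac i{2\pi}\Big)^N\int_{\SX}x^z\td(p)\wedge\tr\cs(a)
+z\Tr\big(x^zT(z)\big).
\end{equation}

\subsection{The boundary term}
Work in the boundary case, with the framed immersion of $C$. Let $\Theta_C$,
$\omega_C$, $\rho_C$, $F_C$ be the objects that Section~\ref{alg} attaches to
it. All the other odd variables go into the auxiliary exterior algebra. Near
the boundary,
$$\Theta=\Theta_C+\Theta_v,\qquad
\Theta_v=\sum(\psi_j\nabla_{W_j}+\bar\psi_jv_j)\in\cB^0 .$$
The variables of the pairs $(g_j,(1-\chi)U_j)$ occur only in $\omega$. They
contribute a factor with Berezin integral $1$, and we omit them. Thus
$\omega=\omega_C+\omega_v$, where $\omega_v$ is the element in \eqref{Dv}.

Again $\theta\in\cB^0$. With $\vartheta_t=\Theta_v+t\theta$, Lemma~\ref{curv}
gives
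$$R_t=\rho_C+b_t,\qquad
b_t=F_C+[\Theta_C,\vartheta_t]+\vartheta_t^2-\omega_v\in\cB^0 .$$
We have $\cN(G)=\cN(A)^{-1}$ and $\cl(\Theta_v)=\Theta_v$. So by \eqref{cl},
$\cl(\theta)$ and $\cl(b_t)$ are the forms $\theta$ and $F_t$ of \eqref{cs} for
$u=\cN(A)$ and the data \eqref{Dv}. As before, $\Upsilon_t(z)\in\cB^0$ has
classical limit $d\log r$. Apply Proposition~\ref{limit} with $m=n+1$, and then
take the Berezin integral in the variables of $v$. We find that
$T(z)\in x^{n+1}\Psi^\Z_\Phi$, with boundary symbol given by
$$\sigma(T(z))\,\frac{\varpi^{n+1}}{(n+1)!}
=i^{n+1}\,d\log r\wedge\big[\td(Y)\wedge\Ber\cs(\cN(A))\big]_{2n+1}.$$

Together with \eqref{order} this gives $T(z)\in x^{n+1}\Psi_\Phi^{-N-1}$. In
particular the last bracket is a family of order $-N-1$, as claimed in
Theorem~\ref{main}. All three terms of \eqref{z} are thus holomorphic for
$\re z>0$, and \eqref{z} holds there. Let $z\to0+$. The left side tends to
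$\ind A$ by Lemma~\ref{trace}. The first term on the right tends to the
interior integral of the theorem, by Lemma~\ref{todd}. The second tends to the
boundary integral, by \eqref{res2}. This proves Theorem~\ref{main}.\qed

\section{First-order differential operators}\label{first}

We now assume the hypotheses of Theorem~\ref{second}, and use $\Sigma$ to
identify $E^-$ with $E^+$ on the collar.

\subsection{Deformation to a cylindrical end}
For a positive function $h(r)$, consider the metric $dr^2+h^2g^Y+g^{M/Y}$ and
the operator
$$A_h=-\partial_r-\frac{nh'}{2h}+\delta_{1/h}.$$
The choice $h=r$ gives $A$. On $E^+\oplus E^-$, now regarded as a graded
bundle, put
$$c^0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
c^i=Jc(e^i),\quad\sD=JD,\quad\mathsf k=J\kappa .$$
The odd elements $c^0,\dots,c^n$ define a Clifford action for the metric
$dr^2+h^2g^Y$ on $C$. They anticommute with $\sD$ and with the values of
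$\mathsf k$. The operators $\nabla_{\partial_r}=\partial_r$ and
$\nabla_{e_i}=\tilde\nabla_{e_i}+\frac12h'c^0c^i$ form a Clifford connection on
$\cH\to C$, whose twisting curvature is pulled back from $Y$. Let $\cD^H$ be its
Dirac operator. Then
\begin{equation}\label{Dh}
\cD_h:=\begin{pmatrix}0&A_h^*\\A_h&0\end{pmatrix}
=\sD+\cD^H+h^{-2}\sum_{i<j}c^ic^j\mathsf k(e_i,e_j).
\end{equation}
For $h=r$, the square of the normal operator of \eqref{Dh} is
$|\tau|^2+\sD^2$. So $A$ is fully elliptic.

The anticommutator of $\sD$ and $\cD^H$ is
$h^{-1}\sum c^i[\tilde\nabla_{e_i},\sD]$, a first-order operator along the
fibers. Since $\sD$ is elliptic and invertible, $\|\sD u\|$ controls the
fiberwise $H^1$ norm of $u$. Expanding $\|(\sD+\cD^H)u\|^2$, we find constants
$r_0,c_0>0$, independent of $h$, such that
\begin{equation}\label{gap}
\|\cD_hu\|\ge c_0\|u\|\qquad\text{if $u$ is supported where }h\ge r_0 .
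\end{equation}
The same estimate shows that $\delta_x$ is invertible for small $x$.

Fix a smooth nondecreasing function $h_1$ with $h_1(s)=s$ for $s\le2$ and
$h_1(s)=3$ for $s\ge4$. For small $\eps>0$, let $A_\eps$ and $\cD_\eps$ be the
operators on $X\setminus M$ obtained from $h(r)=\eps^{-1}h_1(\eps r)$. Then
$A_\eps=A$ for $r\le2/\eps$, and $A_\eps=-\partial_r+\delta_{\eps/3}$ for
$r\ge4/\eps$. In particular $A_\eps$ is Fredholm.

\begin{lemma}\label{same}
For small $\eps$, $\ind A_\eps=\ind A$.
\end{lemma}

\begin{proof}
Decrease $c_0$ so that $c_0^2$ bounds the nonzero spectrum of $A^*A$ from below.
Choose functions $\chi_1,\chi_2$ of $\eps r$ with $\chi_1^2+\chi_2^2=1$, where
$\chi_1=1$ for $\eps r\le1$ and $\chi_1=0$ for $\eps r\ge2$. Since
$\chi_1\chi_1'+\chi_2\chi_2'=0$,
$$\|A_\eps u\|^2=\|A\chi_1u\|^2+\|A_\eps\chi_2u\|^2-O(\eps^2)\|u\|^2 .$$
If $\chi_1u\perp\ker A$, then by \eqref{gap} this is at least
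$(c_0^2-O(\eps^2))\|u\|^2$. On the other hand $\|A_\eps u\|=o(1)\|u\|$ on
$\chi_1\ker A$, a space of dimension $\dim\ker A$. By the min-max principle,
the spectral subspace of $A_\eps^*A_\eps$ for $[0,c_0^2/2]$ has dimension
$\dim\ker A$. Likewise that of $A_\eps A_\eps^*$ has dimension $\dim\ker A^*$.
The difference of these two dimensions is $\ind A_\eps$.
\end{proof}

\subsection{The local index density}

\begin{proposition}\label{dens}
In the variable $s=\eps r\in[1,5]$ we have
$$\AS(A_\eps)=\eps\,e(\eps,s,\cdot)\,ds\,d\mathrm{vol}_M,$$
where $e$ is smooth on $[0,\eps_0)\times[1,5]\times M$ for some $\eps_0>0$.
\end{proposition}

\begin{proof}
Use the fixed metric $ds^2+h_1(s)^2g^Y$ on the base, with an orthonormal frame
$e_a$, $0\le a\le n$. Put $\gamma^a=\eps c^a$. Then \eqref{Dh} reads
$$\cD_\eps=\sD+\sum_a\gamma^a\nabla_a
+\sum_{a<b}\gamma^a\gamma^b\,\mathsf k(e_a,e_b).$$
Fix a point of the base. Take normal coordinates $w$ there and a synchronous
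frame, with $e_0=\partial_s$ at the center. Near a point of the fiber,
trivialize the fibration, and trivialize the bundle so that the $c^a$ are
constant matrices. Let $\cW$ be the algebra of matrices that supercommute with
all $c^a$. Every matrix is uniquely a sum $\sum_I\gamma^Iu_I$ with $u_I\in\cW$.
In this presentation the product is polynomial in $\eps$, and at $\eps=0$ the
$\gamma^a$ become the generators $e^a$ of an exterior algebra.

The Lichnerowicz formula \cite[Theorem 3.52]{BGV}, applied on the base, gives
$$\cD_\eps^2=\eps^2\nabla^*\nabla+\gamma(\mathsf F)+\eps\mathsf E,\qquad
\mathsf F=\sD^2+[\nabla,\sD]+F^{\rm tw}+[\sD,\mathsf k]+[\nabla,\mathsf k]
+\mathsf k^2 .$$
Here $F^{\rm tw}$ is the twisting curvature, and $\gamma(\cdot)$ replaces
ordered products of the $e^a$ by those of the $\gamma^a$. The form $\mathsf F$ is
pulled back from $Y$. Its values are differential operators along the fibers
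with coefficients in $\cW$. The remainder $\mathsf E$ comes from the scalar
curvature and from the contractions $[\gamma^a,\gamma^b]=-2\eps^2\delta^{ab}$.
It is a polynomial in $\eps$, $\gamma^a$ and $\eps\nabla_a$, of order at most
one, with smooth coefficients in $\cW$.

Substitute $w=\eps\tilde w$. The Levi-Civita connection form vanishes at $w=0$,
so the coefficients of $\eps\nabla_a$, written in the basis $\gamma^I$, are
smooth down to $\eps=0$. As in Getzler's rescaling \cite[Chapter 4]{BGV},
$\cD_\eps^2$ becomes a smooth family of differential operators $P_\eps$,
$\eps\ge0$, with
$$P_0=-\sum_a\Big(\partial_a-\frac14\sum_b\mathsf R_{ab}\tilde w^b\Big)^2
+\mathsf F .$$
The curvature two-forms $\mathsf R_{ab}$ of the base and the form $\mathsf F$ are
evaluated at the center. The principal symbol of $P_\eps$ has values in $\cW$
and is positive definite, also for $\eps=0$.

By Seeley's formula \cite[Sections 1.7 and 1.8]{Gi}, the constant term of the
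heat kernel on the diagonal is a convergent integral of a universal
noncommutative polynomial. Its variables are the resolvent of the principal
symbol and finitely many derivatives of the full symbol. For $P_\eps$ at
$\tilde w=0$, this term is therefore
$\sum_I\gamma^Iu_I(\eps)\,|d\tilde w\,dz|$, where $u_I(\eps)\in\cW$ is smooth in
$\eps\ge0$ and in the chosen point. If $a\notin I$, then $c^Iu_I$ is a multiple
of the supercommutator $[c^a,c^ac^Iu_I]$. So only the full index set contributes
to the supertrace. Its factor $\eps^{n+1}$ cancels against
$|d\tilde w|=\eps^{-n-1}|dw|$, and
$$\AS(A_\eps)=\operatorname{str}\big(c^0\cdots c^nu_{\rm top}(\eps)\big)\,
|dw\,dz| .$$

It remains to show that $u_{\rm top}(0)=0$. The form $\mathsf F$ does not
contain $e^0$. For a warped product metric, $\mathsf R_{ij}$ does not contain
$e^0$ when $i,j\ge1$, while $\mathsf R_{0i}$ is a multiple of $e^0\wedge e^i$.
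Hence $P_0$ is invariant under the simultaneous changes
$\tilde w^0\mapsto-\tilde w^0$ and $e^0\mapsto-e^0$. Its heat coefficient at
$\tilde w=0$ is thus even in $e^0$, and has no component of top degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Near $s=1$ we have $A_\eps=A$. At that point $x=\eps$ and
$\eps\,|ds|=\eps^2|dr|=|dx|$. So Proposition~\ref{dens} gives
$\AS(A)=e(x,1,\cdot)\,dx\,d\mathrm{vol}_M$, which is smooth up to $x=0$.

On the cylindrical end, $A_\eps=\partial_u+\delta_{\eps/3}$ with $u=-r$ the
inward normal coordinate, and $\delta_{\eps/3}$ is self-adjoint, elliptic and
invertible. The Atiyah--Patodi--Singer theorem
\cite[Theorem 3.10 and Proposition 3.11]{APS} holds for general first-order
elliptic operators of this form. It states that the $L^2$ index is
$$\ind A_\eps=\int_{r\le5/\eps}\AS(A_\eps)-\frac12\eta(\delta_{\eps/3}).$$
By Lemma~\ref{same} and Proposition~\ref{dens},
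$$\ind A=\int_{x\ge\eps}\AS(A)-\frac12\eta(\delta_{\eps/3})+O(\eps).$$
The integral converges as $\eps\to0$. Hence so does the eta invariant, and the
formula follows.
\end{proof}

\end{document}
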